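\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tU}{\tilde{U}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title{Analyticity and Downstream Asymptotics for Steady Prandtl Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The steady Prandtl equations degenerate at the wall, where the best regularity known so far is $C^\infty$. We prove that an attached solution is real analytic in both variables, up to the wall, exactly where the pressure is analytic. The pressure gradient may have either sign. When it is favorable, analyticity holds at every $x>0$ for every bounded measurable inflow that is positive almost everywhere and matches the outer flow. No compatibility condition is needed. When the pressure is constant, the difference from the Blasius flow obeys the bound $C^{k+j+1}k!\,j!\,x^{-1-k-j/2}$ on its derivatives of every order $(k,j)$, provided that the velocity defect of the inflow has a finite first moment. The factorials, the powers of $x$ and the moment condition are optimal.
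\end{abstract}

\section{Introduction}

\subsection{Steady Prandtl Equation}

We study the two-dimensional steady Prandtl system
\begin{equation}\label{Pr}
uu_x+vu_y-u_{yy}=-p'(x),\qquad u_x+v_y=0\qquad\text{on }I\times\R_+,
\end{equation}
where $I$ is an open interval, with the no-slip and matching conditions
\begin{equation}\label{BC}
u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u(x,y)=U(x)>0.
\end{equation}
The pressure $p\in C^1(I)$ and the outer flow are related by $UU'+p'=0$. The pressure is called favorable if $p'\le0$. The variable $x$ plays the role of time, and when $I=(0,L)$ an inflow profile $U_0(y)$ is prescribed at $x=0$.

\begin{definition}\label{def:sol}
A \emph{solution} is a pair $[u,v]$, continuous on $I\times[0,\infty)$, such that $u>0$ and $u_x,u_y,u_{yy},v_y$ are continuous for $y>0$, and \eqref{Pr}--\eqref{BC} hold, the limit being locally uniform in $x$. It is \emph{attached} if for each compact $J\subset I$ there is a $K$ with
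\begin{equation}\label{att}
K^{-1}\min(y,1)\le u(x,y)\le K\min(y,1)\qquad\text{on }J\times\R_+.
\end{equation}
\end{definition}

The basic existence result is \cite[Theorem 2.1.1]{OS}.

\begin{theorem}[Oleinik]\label{thm:Ol}
Let $p$ be smooth on $[0,\infty)$. Let $U_0,U_0',U_0''$ be bounded and H\"older continuous, with $U_0>0$ for $y>0$, $U_0(\infty)=U(0)>0$, and
\[
U_0(0)=0,\qquad U_0'(0)>0,\qquad U_0''(y)-p'(0)=O(y^2)\ \text{ as }y\to0.
\]
Then for some $L>0$ there is a solution on $(0,L)$ such that $u$ is continuous up to $x=0$ and $u|_{x=0}=U_0$. For each $L'<L$, on $0\le x\le L'$ the functions $u,u_y,u_{yy}$ are bounded, and $u_y$ has a positive lower bound near the wall. If $p'\le0$, one may take $L=\infty$.
\end{theorem}

In particular, Oleinik's solutions are attached. Her proof uses the von Mises variables. Put $\Psi(x,y)=\int_0^yu$, let $Y(x,\cdot)$ be the inverse of $\Psi(x,\cdot)$, and set $\tu(x,\psi)=u(x,Y(x,\psi))$ and $w=\tu^2$. Then $\Psi_x=-v$, $w_\psi=2u_y$, $\tu w_{\psi\psi}=2u_{yy}$ and $w_x=2(uu_x+vu_y)$. Hence
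\begin{equation}\label{vM}
w_x=\sqrt w\,w_{\psi\psi}+P(x),\qquad P:=-2p',\qquad Y(x,\psi)=\int_0^\psi w^{-1/2}\ud\psi'.
\end{equation}
Condition \eqref{att} says that $w$ is comparable to $\min(\psi,1)$, so \eqref{vM} degenerates at the wall.

Higher regularity at the wall was first obtained by Guo and Iyer \cite{GI}. For $p'=0$ they bound any finite number of derivatives, with a weight $e^{Ny}$, on a short interval $0\le x\le L$. Their inflow is smooth, has exponentially decaying derivatives, and satisfies compatibility conditions of high order at the corner. Wang and Zhang \cite{WZ1} then proved that, for smooth favorable pressure, Oleinik's solution is $C^\infty$ up to the wall at every $x>0$, with bounds on compact sets. When $p'=0$, $\tu$ solves a porous medium equation. For that equation in bounded domains, Jin, Ros-Oton and Xiong \cite{JRX} proved $C^\infty$ regularity in time up to the boundary, after a waiting time. None of these results controls the growth of the derivatives with their order. Our main theorem does so.

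\begin{theorem}\label{thm:main}
Let $[u,v]$ be a solution on $I$.
\begin{enumerate}
\item[(a)] Suppose that it is attached and that $p$ is analytic on $I$. Then $u$ and $v$ are real analytic on $I\times[0,\infty)$. For each compact $J\subset I$ there is a $C$ such that
\begin{equation}\label{main:est}
|\p_x^k\p_y^ju(x,y)|\le C^{k+j+1}\,k!\,j!\,(1+y)^k\qquad\text{for all }x\in J,\ y\ge0,\ k,j\ge0.
\end{equation}
The solution enters $C$ only through the constant in \eqref{att} on a neighborhood of $J$.
\item[(b)] If $u$ is analytic at $(x_0,0)$, then $p$ is analytic at $x_0$.
\item[(c)] If $p'\le0$, the solution is automatically attached.
\end{enumerate}
\end{theorem}

Part (a) puts no sign condition on $p'$, so for analytic pressure Oleinik's solution is analytic until it separates. Analyticity can fail at the separation point itself, where the wall shear may vanish like a square root \cite{DM}; see also \cite{SWZ}.

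Since \eqref{main:est} involves no derivative of the inflow, it allows us to drop the regularity and compatibility assumptions of Theorem \ref{thm:Ol}.

\begin{theorem}\label{thm:rough}
Let $p$ be smooth on $[0,\infty)$ and analytic on $(0,\infty)$. Let $U_0\in L^\infty(\R_+)$ satisfy $U_0>0$ a.e.\ and $U_0(y)\to U(0)>0$ as $y\to\infty$.
\begin{enumerate}
\item[(a)] If $p'\le0$, there is exactly one solution on $(0,\infty)$ such that $u$ is bounded near $x=0$ and
\begin{equation}\label{inflow}
u(x,\cdot)\to U_0\quad\text{in }L^1_{\rm loc}([0,\infty))\text{ as }x\downarrow0.
\end{equation}
\item[(b)] If $p'$ is arbitrary and $U_0$ is comparable to $\min(y,1)$, then for some $L>0$ there is exactly one solution on $(0,L)$ that satisfies \eqref{inflow} and satisfies \eqref{att} with a single $K$.
\end{enumerate}
In both cases the solution is attached, and hence analytic up to the wall for $x>0$.
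\end{theorem}

In (a) the inflow may be discontinuous, may violate the no-slip condition, and may vanish to infinite order at the wall or inside the fluid.

\subsection{Downstream Limit}

Let $p'=0$ and $U=1$. The Blasius flow is $u_B=f_B'(y/\sqrt x)$, where
\[
f_B'''+\tfrac12f_Bf_B''=0,\qquad f_B(0)=f_B'(0)=0,\qquad f_B'(\infty)=1.
\]
It is classical that $f_B''>0$ and $0<1-f_B'(\xi)\le Ce^{-c\xi^2}$ for $\xi\ge0$; see \cite{We}. Serrin \cite{Se} proved that $u-u_B\to0$ as $x\to\infty$. Rates were obtained by Iyer \cite{Iy} for data close to Blasius, and by Wang and Zhang \cite{WZ2} for large data. The optimal rate $x^{-1}$ is due to Jia, Lei and Yuan \cite{JLY}. These works concern regular, compatible inflow. We obtain the rate $x^{-1}$ in analytic norms and for measurable inflow.

\begin{theorem}\label{thm:Bl}
Let $p'=0$ and $U=1$, and let $u$ be the solution of Theorem \ref{thm:rough}(a). Assume that, for some $N\ge0$,
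\begin{equation}\label{moment}
\int_0^\infty y\,|U_0-1|\ud y<\infty,\qquad |U_0(y)-1|\le C_0e^{-Ny}.
\end{equation}
Then for all $\delta,B>0$ there is a $C$ such that, for all $x\ge\delta$, $y\ge0$ and $k,j\ge0$,
\begin{equation}\label{Bl:est}
|\p_x^k\p_y^j(u-u_B)(x,y)|\le C^{k+j+1}\,k!\,j!\;x^{-1-k-j/2}\,\exp\Big(-y\min\Big\{N,\frac B{\sqrt x}\Big\}\Big).
\end{equation}
\end{theorem}

For $N=0$, \eqref{moment} is just the moment condition. For $N>0$, the choice $B=N\sqrt X$ gives the $e^{Ny}$-weighted bounds of \cite{GI} on every interval $[\delta,X]$, to all orders and with no compatibility condition.

Proposition \ref{prop:opt} shows that the factorials, the powers of $x$, the moment condition and the assumption $U_0>0$ a.e.\ are all sharp. We do not give bounds up to $x=0$. Such bounds require compatibility conditions and are the subject of \cite{GI}. Nor do we treat degenerate inflow under an adverse pressure.

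\subsection{Notations}

We write $\rho=\rho(\psi)=\min(\psi,1)$ and $f_\pm=\max(\pm f,0)$. The notation $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. The class $C^{1,2}$ consists of functions with one continuous derivative in the time-like variable and two in the space variable. The parabolic H\"older norm, which is the supremum plus the seminorm, is denoted by $C^\gamma$. Square roots of numbers with positive real part are principal.

\subsection{Main Ideas}

The bound $w\approx\rho$ is invariant under the scaling $x\sim\psi^{3/2}$ at the wall, so by itself it gives only $|w_{\psi\psi}|\lesssim\psi^{-1}$. We gain a power $\psi^\alpha$ by an oscillation estimate for $h/\psi$, modeled on Krylov's boundary estimate \cite{Kr}. A related estimate was proved in \cite{JRX} by De Giorgi's method. The barriers $2\psi-\psi^{1+\alpha}$ and the rescaled cylinders that we use appear in \cite{WZ1}. This one gain makes
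\[
\cL=\p_x-\sqrt w\,\p_\psi^2
\]
an isomorphism between two weighted H\"older spaces on which the nonlinearity is analytic. The equation never has to be differentiated.

Analyticity in $x$ then follows from Angenent's parameter trick \cite{An1,An2}, localized as in \cite{EPS}. Analyticity in $\sqrt\psi$ follows from a Cauchy--Kovalevskaya contraction in the spirit of \cite{Wa}. The same scheme bounds the difference of two complexified solutions by a local $L^1$ norm. Combined with the weighted $L^1$ contraction of porous medium theory \cite{Va}, this gives Theorem \ref{thm:Bl}.

For rough inflow, the only available information is that $\int\ud\psi/\tu=y$ is finite. Lemma \ref{lem:ent} propagates this quantity and gives a pointwise lower bound at some early time. Explicit subsolutions then carry the bound to the wall, much as in \cite{AP}.

\section{Analyticity for the Prandtl Equations}\label{sec:2}

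This section proves Theorem \ref{thm:main}(a),(b), together with a stability estimate for later use. The equations are invariant under
\begin{equation}\label{scale}
x=x_0+\ell^2\hat x,\quad (y,\psi)=\ell(\hat y,\hat\psi),\quad \hat u=u,\quad \hat v=\ell v,\quad\hat P=\ell^2P.
\end{equation}
We therefore work under the following hypothesis.
\begin{itemize}
\item[(H)] The function $w\in C^{1,2}((-5,5)\times\R_+)$ solves \eqref{vM} and $K^{-1}\rho\le w\le K\rho$. The function $P$ extends holomorphically to the disc $|x|<5$, with $|P|\le K$.
\end{itemize}
We also fix $\nu\ge0$ and use the weights
\[
m(\psi)=e^{\nu|\psi-\psi_0|}\ge1,\qquad\psi_0\ge0.
\]
Constants depend on $K$ and $\nu$, but never on $\psi_0$. Every estimate with the weight $m$ also holds with $m=1$.

\subsection{Linear Estimates at the Wall}

We recall the interior estimates of Krylov--Safonov and Schauder \cite[Chapters IV and VII]{Li}. Let $Q=(t_1,t_2]\times(\sigma_1,\sigma_2)$, and let $Q'\subset Q$ be a rectangle at positive distance from the bottom and sides of $Q$. Suppose that $g\in C^{1,2}(Q)$ solves $g_t-ag_{\sigma\sigma}-cg=f$, where the coefficients are continuous, $\Lambda^{-1}\le a\le\Lambda$ and $|c|\le\Lambda$. The following hold with constants depending on $\Lambda,Q,Q'$.
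\begin{itemize}
\item[(I1)] $\|g\|_{C^\gamma(Q')}\lesssim\sup|g|+\sup|f|$ for some $\gamma=\gamma(\Lambda)\in(0,1)$.
\item[(I2)] If $g\ge0$, and $z\in Q'$ precedes $z'\in Q'$ by at least a fixed time, then $g(z)\lesssim g(z')+\sup|f|$.
\item[(I3)] If $f=0$, then $\sup_{Q'}|g|\lesssim\|g\|_{L^1(Q)}$.
\item[(I4)] For $\gamma\in(0,1)$, the $C^\gamma(Q')$ norms of $g,g_t,g_{\sigma\sigma}$ are at most $C(\sup|g|+\|f\|_{C^\gamma(Q)})$. Here $C$ also depends on $\gamma$ and the $C^\gamma(Q)$ norms of $a$ and $c$.
\end{itemize}
Let $R_r=(-r^{3/2},0]\times(0,r)$.

\begin{lemma}\label{lem:osc}
Given $\Lambda\ge1$, there are $\alpha\in(0,\frac12]$ and $C$ with the following property. Let $r\le1$, let $a$ be continuous, let $h\in C^{1,2}(R_r)$, and suppose that in $R_r$
\[
\Lambda^{-1}\sqrt\psi\le a\le\Lambda\sqrt\psi,\qquad|h|\le M\psi,\qquad|h_x-ah_{\psi\psi}|\le M\psi^{\alpha-1/2}.
\]
Then $\osc_{R_{\theta r}}(h/\psi)\le CM\theta^\alpha$ for $0<\theta\le1$.
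\end{lemma}

\begin{proof}
The substitution $h\mapsto s^{-1}h(s^{3/2}x,s\psi)$ preserves the first two bounds and multiplies the third by $s^\alpha$. So we may take $r=1$. Put $\eps=1/(32\Lambda)$. We claim that if $|h_x-ah_{\psi\psi}|\le M'\psi^{\alpha-1/2}$ in $R_1$, then
\begin{equation}\label{osc}
\osc_{R_\eps}(h/\psi)\le(1-c)\osc_{R_1}(h/\psi)+C_\alpha M',
\end{equation}
where $c=c(\Lambda)>0$ does not depend on $\alpha$. The lemma follows by choosing $\alpha$ with $\eps^\alpha>1-c$ and iterating \eqref{osc} on the scales $s=\eps^n$.

Let $b_-$ and $b_+$ be the infimum and supremum of $h/\psi$ on $R_1$. One of the nonnegative functions $h-b_-\psi$ and $b_+\psi-h$ is at least $(b_+-b_-)/4$ at the point $(-\frac12,\frac12)$. Call it $g$. By (I2),
\[
\mu:=\min_{-1/4\le x\le0}g(x,\eps)\ge c(b_+-b_-)-CM'.
\]
Fix $x_1\in[-\frac18,0]$. On $[x_1-\frac18,x_1]\times[0,\eps]$ consider
\[
\overline g=g+\frac{\Lambda M'}\alpha\big(2\psi-\psi^{1+\alpha}\big),\qquad
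\underline g=\mu\Big(\psi+\psi^{3/2}-\frac{x_1-x}{2\Lambda}\Big).
\]
For the operator $\p_x-a\p_\psi^2$, the first is a nonnegative supersolution and the second is a subsolution. Moreover $\underline g\le0$ at $\psi=0$ and at $x=x_1-\frac18$, while $\underline g\le\mu$ at $\psi=\eps$. Hence $\overline g\ge\underline g$. At $x=x_1$ this gives $g/\psi\ge\mu-2\Lambda M'/\alpha$, and \eqref{osc} follows.
\end{proof}

We fix $\alpha$ by taking $\Lambda=\sqrt K$. Let $Q_\theta=(-\theta^2,0]\times(-\theta,\theta)$. For a point $z=(x,\psi)$, with $\rho=\rho(\psi)$, and for a weight $\mu(\psi)$ and a set $J\subset\R$, define
\[
f^z(t,\sigma)=f(x+\rho^{3/2}t,\psi+\rho\sigma),\qquad
\|f\|_{\mu,J}=\sup_{x\in J,\ \psi>0}\frac{\|f^z\|_{C^\gamma(Q_{1/4})}}{\mu(\psi)}.
\]
The weights $\rho$ and $m$ vary by bounded factors on the image of $Q_{1/2}$. By a covering argument, these norms therefore also control $\|f^z\|_{C^\gamma(Q_{1/2})}$, after $J$ is enlarged by $\frac14$ to the left. They satisfy $\|f_1f_2\|_{\mu_1\mu_2}\le\|f_1\|_{\mu_1}\|f_2\|_{\mu_2}$.

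The function $g=w^z/\rho$ is comparable to $1$ on $Q_{1/2}$ and solves $g_t=\sqrt g\,g_{\sigma\sigma}+\rho^{1/2}P$. We fix $\gamma$ by applying (I1) to $g$. Thus $\|w^b\|_{\rho^b,[-4,4]}\lesssim1$ for $b=\pm1,\pm\frac12$. Our two basic norms are
\[
\|f\|_{\cZ_m}=\|f\|_{m\rho^{\alpha-1/2}},\qquad
\|h\|_{\cX_m}=\|h\|_{m\rho}+\|h_x\|_{m\rho^{\alpha-1/2}}+\|h_{\psi\psi}\|_{m\rho^{\alpha-1}}.
\]
The subscript is dropped when $m=1$.

\begin{lemma}\label{lem:Sch}
For $x_0\in[-3,3]$, $J=[x_0-1,x_0]$ and $h\in C^{1,2}$,
\[
\|h\|_{\cX_m,\{x_0\}}\lesssim\sup_{J\times\R_+}\frac{|h|}{m\rho}+\|\cL h\|_{\cZ_m,J}.
\]
In particular, $\|w\|_{\cX,[-3,3]}\lesssim1$.
\end{lemma}

\begin{proof}
Let $M$ be the right-hand side, and let $z=(x_0,\psi_1)$. If $\psi_1\ge\frac14$, apply (I4) to $h^z$.

If $\psi_1<\frac14$, put $b=h(z)/\psi_1$ and $g=(h-b\psi)^z$. The image of $Q_{1/2}$ lies in $(x_0,0)+R_{2\psi_1}$. Lemma \ref{lem:osc} therefore gives $|g|\lesssim Mm(\psi_1)\psi_1^{1+\alpha}$ on $Q_{1/2}$. Also
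\[
g_t-\psi_1^{-1/2}(\sqrt w)^zg_{\sigma\sigma}=\psi_1^{3/2}(\cL h)^z,
\]
and the right-hand side obeys the same bound in $C^\gamma(Q_{1/2})$. By (I4), so do $g$, $g_t=\psi_1^{3/2}(h_x)^z$ and $g_{\sigma\sigma}=\psi_1^2(h_{\psi\psi})^z$ in $C^\gamma(Q_{1/4})$. Together with $|b|\le Mm(\psi_1)$, this is the claim.

Finally, $\cL w=P$ has bounded $\cZ$ norm because $\alpha\le\frac12$.
\end{proof}

For $0<T\le\frac12$, let $\cX^T$ and $\cZ^T$ be the Banach spaces of complex functions on $(-\infty,0]\times\R_+$ that vanish for $x\le-T$ and have finite $\cX$ or $\cZ$ norm. Norms of such functions are taken over $x\le0$.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item[(a)] For each $f\in\cZ^T$ there is a unique $h\in\cX^T$ with $\cL h=f$. It satisfies $\|h\|_{\cX_m}\le C\|f\|_{\cZ_m}$, with $C$ independent of $T$.
\item[(b)] For $h\in\cX^T$ we have $\|h\|_{m\rho}\le\eps(T)\|h\|_{\cX_m}$, where $\eps(T)\to0$ as $T\to0$.
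\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $f$ is real. Choose a smooth $\bar m\approx m$, constant on $[0,1]$, with $|\bar m'|+|\bar m''|\lesssim\bar m$. Set
\begin{equation}\label{barrier}
\Phi=e^{\Lambda(x+1)}\,\bar m(\psi)\int_0^\psi e^{-s^\alpha}\ud s.
\end{equation}
For $-1\le x\le0$ we have $\Phi\approx m\rho$ and $\cL\Phi\gtrsim m\rho^{\alpha-1/2}$. For $\psi\le1$ the latter comes from the term $-\sqrt w\,\Phi_{\psi\psi}$. For $\psi\ge1$ it comes from $\Phi_x$, once $\Lambda$ is large.

Solve $\cL h_n=f$ on $(-T,0]\times(1/n,n)$ with zero initial and lateral data, and extend $h_n$ by zero to $x\le-T$. Comparison with $\Phi$ gives $|h_n|\lesssim m\rho\|f\|_{\cZ_m}$, and likewise with $m=1$. By (I4) a subsequence converges to a solution $h$, and Lemma \ref{lem:Sch} gives the estimate. Uniqueness is the maximum principle for bounded solutions.

(b) Let $\|h\|_{\cX_m}=1$ and $0<\theta<1$. For $\psi\ge\theta$, integration in $x$ gives $|h|\le T\theta^{-1/2}m$. On $(0,\theta]$ we have $\osc h_\psi\lesssim\theta^\alpha m$ and $h(x,0)=0$. Hence, for all $\psi$,
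\[
|h|\lesssim(\theta^\alpha+T\theta^{-3/2})\,m\rho.
\]
With $\theta=T^{1/2}$, the factor in parentheses tends to $0$. Since $|\p_th^z|+|\p_\sigma^2h^z|\lesssim m\rho$, interpolation on $Q_{1/4}$ gives the claim.
\end{proof}

\subsection{Analyticity in $x$ and Stability}

\begin{proposition}\label{prop:x}
Assume (H). There is an $r_0>0$ such that $w$, $w_\psi$ and $w_{\psi\psi}$ extend holomorphically in $x$ to $|x|<r_0$. The extension $W$ of $w$ solves \eqref{vM} and satisfies
\begin{equation}\label{W}
|W(x,\psi)-w(0,\psi)|\le\tfrac12w(0,\psi),\qquad|W_{\psi\psi}|\lesssim\rho^{\alpha-1}.
\end{equation}
\end{proposition}

\begin{proof}
Take a smooth $\zeta:(-\infty,0]\to[0,1]$ with $\zeta=0$ for $x\le-T/2$ and $\zeta(0)=1$. For small real $\lambda$, the function $w^\lambda(x,\psi)=w(x+\lambda\zeta(x),\psi)$ solves
\begin{equation}\label{lam}
\p_xw^\lambda=(1+\lambda\zeta')\big(\sqrt{w^\lambda}\,w^\lambda_{\psi\psi}+P(x+\lambda\zeta)\big).
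\end{equation}
If $|\lambda|\,\|\zeta\|_{C^2}\le\frac12$, this change of $x$ is bi-Lipschitz with absolute constants, and its second derivative is at most $\frac12$. Lemma \ref{lem:Sch} then gives $\|w^\lambda-w\|_{\cX}\le R$, with $R$ \emph{independent of $T$}.

For complex $\lambda$ we seek a solution of \eqref{lam} of the form $w+h$, with $h$ in the closed ball $\mathcal B$ of radius $R$ in $\cX^T$. The equation reads $\cL h=G(h,\lambda)$, where
\begin{align*}
G(h,\lambda)={}&\big(\sqrt{w+h}-\sqrt w\big)(w+h)_{\psi\psi}+\lambda\zeta'\sqrt{w+h}\,(w+h)_{\psi\psi}\\
&+(1+\lambda\zeta')P(x+\lambda\zeta)-P(x).
\end{align*}
By Lemma \ref{lem:lin}(b), $\|h/w\|_1\le C\eps(T)R\le\frac12$ on $\mathcal B$ if $T$ is small. The binomial series for $\sqrt w\,(1+h/w)^{1/2}$ then converges in the norm $\|\cdot\|_{\sqrt\rho}$. So $G$ is holomorphic with values in $\cZ^T$, and
\[
\big\|\sqrt{w+h_1}-\sqrt{w+h_2}\big\|_{\sqrt\rho}\lesssim\|h_1-h_2\|_\rho\le\eps(T)\|h_1-h_2\|_{\cX}\qquad\text{on }\mathcal B.
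\]
By the product inequality, both the size of $G$ on $\mathcal B$ and its Lipschitz constant in $h$ are at most $C\eps(T)+C_T|\lambda|$.

Fix $T$ small, and then $r_0$ small. For $|\lambda|<r_0$, the map $\cL^{-1}G(\cdot,\lambda)$ is a contraction of $\mathcal B$. Its fixed point $h^\lambda$ is the uniform limit of the iterates starting from $0$. Hence it is holomorphic in $\lambda$ and vanishes for $x\le-T/2$.

For real $\lambda$, the function $w^\lambda-w$ is a fixed point in $\mathcal B$, so it equals $h^\lambda$. Therefore $W(\lambda,\psi):=w(0,\psi)+h^\lambda(0,\psi)$ extends $w(\lambda,\psi)$ and satisfies \eqref{W}. Equation \eqref{vM} persists by the identity theorem.
\end{proof}

For two functions $w_1,w_2$ satisfying (H) with the same $K$ and $P$, define
\begin{equation}\label{E}
E(\psi_0)=\int_{-2}^0\int_0^\infty e^{-\nu|\psi-\psi_0|}\rho\,|w_1-w_2|\ud\psi\ud x.
\end{equation}

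\begin{proposition}\label{prop:stab}
After decreasing $r_0$, we have for $|x|<r_0$ and all $\psi_0\ge0$
\[
|W_1-W_2|\lesssim m\rho\,E(\psi_0),\qquad|\p_\psi^2(W_1-W_2)|\lesssim m\rho^{\alpha-1}E(\psi_0).
\]
\end{proposition}

\begin{proof}
Write $E=E(\psi_0)$ and $\cL=\p_x-\sqrt{w_1}\,\p_\psi^2$.

\emph{Step 1: real $x$.} The difference $d=w_1-w_2$ solves
\[
\cL d=cd,\qquad c=\frac{\p_\psi^2w_2}{\sqrt{w_1}+\sqrt{w_2}},\qquad\|c\|_{\rho^{\alpha-3/2},[-3,0]}\lesssim1.
\]
Let $A(x)=\sup_\psi|d|/(m\rho)$ and $\Theta=\sup_{-2<x\le0}(2+x)^4A(x)$. Both are finite. Fix $x\in(-2,0]$ and $\theta\in(0,\frac12)$, and put $\tau=(2+x)/2$ and $r=\tau^{2/3}$.

For $\psi\ge\theta r$, consider the backward cylinder at $(x,\psi)$ of half-width $l=\theta r/2$ and duration $l^2/\sqrt{\rho(\psi)}\in[l^2,\tau]$. After rescaling it to unit size, the equation is uniformly parabolic with bounded potential. So (I3) gives $|d(x,\psi)|\lesssim l^{-3}\rho^{-1}mE$, and therefore
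\[
\frac{|d(x,\psi)|}{m\rho}\lesssim l^{-5}E\le C_\theta\tau^{-4}E.
\]
For $\psi<\theta r$ we compare with the value at $\theta r$. On $[x-\tau,x]$ we have $A\le\tau^{-4}\Theta$, so Lemma \ref{lem:osc} on $(x,0)+R_r$ gives
\[
\Big|\frac{d(x,\psi)}\psi-\frac{d(x,\theta r)}{\theta r}\Big|\lesssim\theta^\alpha\tau^{-4}\Theta\,m(0).
\]
Thus $\Theta\le C\theta^\alpha\Theta+C_\theta E$. Taking $\theta$ small yields $\Theta\lesssim E$. Applying (I4) to each $d^z$, we obtain $\|d\|_{m\rho,[-1/2,0]}\lesssim E$.

\emph{Step 2: complex $x$.} Let $w_i^\lambda=w_i+h_i^\lambda$ be the complex solutions of \eqref{lam}, and let $D=w_1^\lambda-w_2^\lambda$. Then $D=d$ for $x\le-T/2$. Take a smooth $\chi(x)$ equal to $0$ for $x\le-T$ and to $1$ for $x\ge-T/2$. Then $\chi D\in\cX^T$ and
\begin{gather*}
\cL(\chi D)=\chi'd+e_1(\chi D)_{\psi\psi}+e_2\,\chi D,\\
e_1=(1+\lambda\zeta')\sqrt{w_1^\lambda}-\sqrt{w_1},\qquad
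e_2=\frac{(1+\lambda\zeta')\,\p_\psi^2w_2^\lambda}{\sqrt{w_1^\lambda}+\sqrt{w_2^\lambda}}.
\end{gather*}
On $[-T,0]$ we have $\|e_1\|_{\sqrt\rho}\le C\eps(T)+C_T|\lambda|$ and $\|e_2\|_{\rho^{\alpha-3/2}}\le C$. Lemma \ref{lem:lin} and Step 1 give
\[
\|\chi D\|_{\cX_m}\le C_TE+\big(C\eps(T)+C_T|\lambda|\big)\|\chi D\|_{\cX_m}.
\]
The left-hand side is finite because $m\ge1$. The last term is absorbed if $T$, and then $r_0$, are small. It remains to evaluate at $x=0$, where $D=(W_1-W_2)(\lambda,\cdot)$.
\end{proof}

\subsection{Analyticity in the Normal Variable}

We use two kinds of chart, each with a local coordinate $\sigma$:
\begin{align*}
\text{wall chart:}&\qquad\psi=\sigma^2,&g(x,\sigma)&=W(x,\sigma^2)/\sigma^2;\\
\text{interior chart at }\psi_0:&\qquad\psi=\psi_0+\sigma,&g(x,\sigma)&=W(x,\psi_0+\sigma).
\end{align*}
In the wall chart we set $\psi_0=0$, and $g$ is initially defined for $\sigma\ge0$. Let
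\[
\Omega_r=\{(x,\sigma)\in\mathbb C^2:|x|+|\sigma|<r\}.
\]

\begin{lemma}\label{lem:CK}
There are $r_1,r_2>0$ such that $g$ extends holomorphically to $\Omega_{r_1}$ in the wall chart, and to $\Omega_{r_2}$ in every interior chart with $\psi_0\ge(r_1/4)^2$. The extension satisfies $\operatorname{Re}g\gtrsim1$ and $|g|\lesssim1$. For two solutions as in Proposition \ref{prop:stab}, $|g_1-g_2|\lesssim E(\psi_0)$.
\end{lemma}

\begin{proof}
By \eqref{W}, $W_{\psi\psi}=(W_x-P)/\sqrt W$ is integrable at $\psi=0$, and $W_\psi$ is bounded. Taylor's formula in $\psi$ gives, for real $\sigma$,
\begin{equation}\label{CK}
g(x,\sigma)=g^0(x,\sigma)+\sigma\int_0^1(1-t)\,\frac{\sigma a_1\,g_x(x,t\sigma)-a_2P(x)}{\sqrt{g(x,t\sigma)}}\ud t.
\end{equation}
In the wall chart,
\[
g^0=W_\psi(x,0),\qquad a_1=2(1+t)t^2\sigma,\qquad a_2=2(1+t).
\]
In an interior chart,
\[
g^0=W(x,\psi_0)+\sigma W_\psi(x,\psi_0),\qquad a_1=1,\qquad a_2=\sigma.
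\]
We treat the wall chart first, so that $r_1$ is fixed when we come to the interior charts.

By \eqref{W}, there is a $c_0>0$ such that, for small $r$, both $g^0$ on $\Omega_r$ and the given $g$ on the real-$\sigma$ slice of $\Omega_r$ have real part at least $2c_0$ and modulus at most $1/(2c_0)$. Let $\mathcal G$ be the set of holomorphic functions on $\Omega_r$ with $\operatorname{Re}g\ge c_0$ and $|g|\le1/c_0$, with the supremum metric.

If $(x,\sigma)\in\Omega_r$, then $(x',t\sigma)\in\Omega_r$ whenever $|x'-x|\le(1-t)|\sigma|$. So for any bounded $\varphi$ that is holomorphic in $x$, Cauchy's estimate gives
\[
(1-t)\,|\sigma|\,|\varphi_x(x,t\sigma)|\le\sup|\varphi|.
\]
It follows that the last term of \eqref{CK} has size and Lipschitz constant at most $Cr$ on $\mathcal G$. For small $r$, \eqref{CK} thus has a unique solution in $\mathcal G$.

The same estimates hold for continuous functions on the real-$\sigma$ slice that are holomorphic in $x$; in the wall chart the slice is taken with $\sigma\ge0$. By uniqueness on the slice, the solution in $\mathcal G$ extends the given $g$.

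Finally, the contraction gives $\sup|g_1-g_2|\le2\sup|g_1^0-g_2^0|$. Proposition \ref{prop:stab} bounds $W_1-W_2$ and $\p_\psi(W_1-W_2)$ at $\psi_0$ by $CE(\psi_0)$.
\end{proof}

The functions $\tu$ and $Y$ are holomorphic in each chart, since
\begin{equation}\label{charts}
\begin{aligned}
\tu&=\sigma\sqrt g,&Y&=2\int_0^\sigma g^{-1/2}\ud\sigma'&&\text{(wall)},\\
\tu&=\sqrt g,&Y&=\int_0^{\psi_0}W^{-1/2}\ud\psi+\int_0^\sigma g^{-1/2}\ud\sigma'&&\text{(interior)}.
\end{aligned}
\end{equation}
Every $y_0\ge0$ equals $Y(0,\sigma_0)$, either in the wall chart with $0\le\sigma_0\le r_1/4$, or in an interior chart with $\sigma_0=0$. In that chart, put
\[
V=1+\sup_{|x|<r_0}\Big|\int_0^{\psi_0}W^{-1/2}\ud\psi-\psi_0\Big|\lesssim1+y_0.
\]

\begin{lemma}\label{lem:inv}
For each small $\eps>0$ there is a $c>0$, independent of $y_0$, with the following property. On the polydisc $\{|x|<c/V,\ |y-y_0|<c\}$, the equation $Y(x,\sigma)=y$ has a holomorphic solution $\sigma=\Sigma(x,y)$ with $|\Sigma-\sigma_0|\le\eps$. On this polydisc, $u=\tu(x,\Sigma)$ and $\Psi=\psi(\Sigma)$ are holomorphic, and $|u|\lesssim1$.
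\end{lemma}

\begin{proof}
On a polydisc of fixed radius about $(0,\sigma_0)$, Lemma \ref{lem:CK} and Cauchy's estimates give
\[
|Y_\sigma|\approx1,\qquad|Y_{\sigma\sigma}|+|Y_{x\sigma}|\lesssim1,\qquad|Y_x|\lesssim V.
\]
Consider the map $\sigma\mapsto\sigma-(Y(x,\sigma)-y)/Y_\sigma(0,\sigma_0)$ on the disc $|\sigma-\sigma_0|\le\eps$. Its derivative is $O(\eps+|x|)$, and it moves $\sigma_0$ by $O(V|x|+|y-y_0|)$. So it is a contraction of the disc, and its fixed point is holomorphic in $(x,y)$.

For real $x$ and $y\ge0$ the fixed point is real. In the wall chart it is also nonnegative, since $Y$ is increasing in $\sigma$ and $Y(x,0)=0$. It therefore gives the original change of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
For $x_0\in J$, apply \eqref{scale} with a small $\ell$ independent of $x_0$. Then (H) holds, uniformly in $x_0$. Lemma \ref{lem:inv} shows that $u$ and $v=-\Psi_x$ are analytic up to the wall. Cauchy's estimates on its polydiscs give \eqref{main:est}.

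For (b), let $y\to0$ in \eqref{Pr} to get $p'(x)=u_{yy}(x,0)$.
\end{proof}

\section{Construction of Solutions for Rough Inflow}\label{sec:3}

We now prove Theorem \ref{thm:main}(c) and Theorem \ref{thm:rough}. In terms of $\tu=\sqrt w$, equation \eqref{vM} is
\begin{equation}\label{PME}
\tu_x=(\tu\tu_\psi)_\psi+\frac P{2\tu}.
\end{equation}

\subsection{A Priori Estimates}

In the next two lemmas, $w$ is a $C^{1,2}$ solution of \eqref{vM} for $x>0$, which is continuous and positive on $\{x\ge0,\ \psi>0\}$.

\begin{lemma}\label{lem:ent}
If $\eta(\psi)$ is Lipschitz with compact support in $(0,\infty)$, then
\[
\int\frac{\eta^2}{\tu(x)}+\int_0^x\!\!\int\eta^2\,|\p_\psi\log\tu|^2\le\int\frac{\eta^2}{\tu(0)}+x\int|\eta'|^2+\int_0^x\!\!\int\frac{\eta^2P_-}{2\tu^3}.
\]
\end{lemma}

\begin{proof}
Let $q=\p_\psi\log\tu$. By \eqref{PME} and an integration by parts,
\[
\frac{\ud}{\ud x}\int\frac{\eta^2}{\tu}=\int\Big(2\eta\eta'q-2\eta^2q^2-\frac{\eta^2P}{2\tu^3}\Big).
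\]
Now use $2\eta\eta'q\le|\eta'|^2+\eta^2q^2$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $P\ge0$. Let $r,\omega>0$ be such that $\int_a^{a+3r}\ud\psi/\tu(0,\psi)\le\omega$ for all $a\ge0$. There is an absolute constant $A_*$ such that, for $x\ge A_*r\omega$ and $R\ge r$,
\[
w(x,\psi)\ge10^{-4}\,\frac{r^3}{x^2}\min(\psi,r),\qquad Y(x,R)\le Y(0,2R)+203\,\frac xr.
\]
\end{lemma}

\begin{proof}
We use the following form of the comparison principle. On a compact rectangle in $\{\psi>0\}$, let a continuous function be a strict classical subsolution wherever it is positive. If it is strictly below the solution on the parabolic boundary, then it stays below. Indeed, at a first touching point the two functions are positive and the diffusion coefficients agree, which gives a contradiction.

\emph{Step 1: $\tu(x,\psi_1)\ge r^2/(32x)$ for $\psi_1\ge2r$ and $x\ge r\omega$.} Let $\eta$ equal $1$ on $S=[\psi_1-\frac r2,\psi_1+\frac r2]$ and decrease linearly to $0$ over a distance $r$ on each side. For $x\le r\omega$, the right-hand side in Lemma \ref{lem:ent} is at most $3\omega$. So at some $x_1\in(0,r\omega)$,
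\[
\int_S|\p_\psi\log\tu|^2\le\frac4r,\qquad\int_S\frac1{\tu}\le3\omega.
\]
Thus $\osc_S\log\tu\le2$ and $\max_S\tu\ge r/(3\omega)$. Hence $\tu(x_1,\cdot)>r/(23\omega)$ on $S$. Now set
\[
\underline u=\beta(x)\Big(1-\frac{4(\psi-\psi_1)^2}{r^2}\Big),\qquad\beta=\frac{r^2}{23r\omega+9(x-x_1)}.
\]
Inside $S$ we have $\underline u_x=-9\beta\underline u/r^2<\underline u\,\underline u_{\psi\psi}\le(\underline u\,\underline u_\psi)_\psi$. Comparison gives $\tu(x,\psi_1)\ge\beta(x)$, which proves the claim.

\emph{Step 2: reaching the wall.} Let $A_*=e^{300}$, $x_2\ge A_*r\omega$ and $x_1=x_2/A_*$. On $[x_1,x_2]\times[0,2r]$ set
\[
\underline w=\beta^2\big[(\psi-\xi)_+^2-(\xi_-)^2\big],\qquad\beta=\frac r{100x},\qquad\xi=2r-\frac r{100}\log\frac x{x_1}.
\]
Then $\xi'=-\beta$, $\beta'<0$ and $\xi(x_2)=-r$. Wherever $\underline w>0$,
\[
\underline w_x<2\beta^3(\psi-\xi_+)\le\sqrt{\underline w}\;\underline w_{\psi\psi}.
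\]
The function $\underline w$ vanishes at $x=x_1$ and at $\psi=0$. It is also at most $9\beta^2r^2$, which by Step 1 is less than $w(x,2r)$. Compare $w$ with $\underline w(x,\psi-\eps)$ on $\eps\le\psi\le2r$, and let $\eps\to0$. We obtain
\[
w(x_2,\psi)\ge\beta(x_2)^2\,\psi(\psi+2r)\qquad\text{for }\psi\le2r.
\]
Together with Step 1, this is the first estimate.

\emph{Step 3.} The first estimate gives $Y(x,r)\le200x/r$. Lemma \ref{lem:ent}, with $\eta=1$ on $[r,R]$ and $\eta$ supported in $[r/2,2R]$, gives $\int_r^R1/\tu\le Y(0,2R)+3x/r$.
\end{proof}

A lower bound at the wall implies an upper bound. Suppose that $w$ is continuous on $[x_1,x_2]\times[0,1]$, vanishes at $\psi=0$, and satisfies $\sqrt w\ge c\sqrt\psi$ there. The function
\[
\Phi=C\Big(2\psi-\psi^{3/2}+\frac c2(x_2-x)\Big)
\]
satisfies $\cL\Phi\ge Cc/4$. If $C$ is large in terms of $c$, $x_2-x_1$, $\sup w$ and $\sup|P|$, then $\cL\Phi\ge P$, and $\Phi\ge w$ on the parabolic boundary. Hence
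\begin{equation}\label{up}
w(x_2,\psi)\le2C\psi\qquad\text{for }\psi\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Take any point of $I$ to the left of $J$ as the origin of $x$. The function $1/\tu(0,\cdot)$ is integrable near $\psi=0$ and bounded away from it. So in Lemma \ref{lem:low} we can take $\omega\to0$ as $r\to0$. This gives $w\gtrsim\rho$ on a neighborhood of $J$. Since $w$ is bounded there, \eqref{up} gives $w\lesssim\rho$ on $J$.
\end{proof}

\begin{lemma}\label{lem:L1}
Let $w_1,w_2$ solve \eqref{vM} on $(0,L)\times\R_+$ with the same bounded $P$, and let $w_i\approx\rho$ locally uniformly in $x$. Assume that $\tu_i\le M$, and that $\tu_i(x,\cdot)\to\tU_i$ in $L^1_{\rm loc}$ as $x\downarrow0$.
\begin{enumerate}
\item[(a)] If $P\ge0$, then for $\nu\ge1$ and $\psi_0\ge0$,
\[
\int e^{-\nu|\psi-\psi_0|}\rho\,(\tu_1-\tu_2)_+(x)\ud\psi\le C_\nu e^{M\nu^2x}\int e^{-\nu|\psi-\psi_0|}\rho\,(\tU_1-\tU_2)_+\ud\psi.
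\]
In particular, $\tU_1\le\tU_2$ implies $w_1\le w_2$.
\item[(b)] If $w_i\approx\rho$ uniformly on $(0,L)$ and $\tU_1=\tU_2$, then $w_1=w_2$, whatever the sign of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=(\tu_1-\tu_2)_+$, so that $(w_1-w_2)_+=(\tu_1+\tu_2)f$. By \eqref{PME} and Kato's inequality, in the sense of distributions,
\[
f_x\le\tfrac12\big((\tu_1+\tu_2)f\big)_{\psi\psi}+\frac{P_-}{2\tu_1\tu_2}f.
\]
We test this with an exponentially decaying $\phi(\psi)\ge0$ satisfying $\phi^{(i)}=O(\psi^{1/2-i})$ at $0$ for $i\le2$. A cutoff at $\psi\sim\eps$ costs $O(\eps^{1/2})$, because $w_i\lesssim\psi$. So there is no boundary term.

For (a), let $\psi_1=\psi_0+1$ and
\[
\phi=e^{-\nu|\psi-\psi_1|}-e^{-\nu(\psi+\psi_1)}\approx\rho\,e^{-\nu|\psi-\psi_0|}.
\]
Then $\phi''\le\nu^2\phi$ as measures, so $\frac{\ud}{\ud x}\int\phi f\le M\nu^2\int\phi f$.

For (b), let $\phi=\sqrt\psi\,e^{-\psi}$, so that $\phi''\le(1-\frac14\psi^{-2})\phi$. Then
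\[
\tfrac12(\tu_1+\tu_2)\phi''+\frac{P_-}{2\tu_1\tu_2}\phi\le\Big(\frac C\rho-\frac{c\sqrt\rho}{\psi^2}\Big)\phi\le C'\phi.
\]
In both cases Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Passage to the Limit}

Let $\Psi_0(y)=\int_0^yU_0$. Since $U_0>0$ a.e., $\Psi_0$ has a locally absolutely continuous inverse $Y_0$. Setting $\tU_0=U_0\circ Y_0$, we have $Y_0'=1/\tU_0$. For $\phi\in C_c([0,\infty))$ and $k=-1,1,2$,
\begin{equation}\label{cov}
\int\phi\,\tU_0^k\ud\psi=\int\phi(\Psi_0)\,U_0^{k+1}\ud y.
\end{equation}
The right-hand side is continuous under bounded $L^1_{\rm loc}$ convergence of the profile. Using $k=1$ and $k=2$, we see that such convergence in $y$ implies strong $L^2_{\rm loc}$ convergence of the transformed profiles in $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Uniqueness follows from the last remark, Theorem \ref{thm:main}(c) and Lemma \ref{lem:L1}. We turn to existence.

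\emph{Step 1: approximation in case (a).} Mollify $U_0$, and modify the result on $[0,1/n]$ so that it stays positive and equals $y+\frac12p'(0)y^2$ near $0$. This gives uniformly bounded profiles $U_0^n$ as in Theorem \ref{thm:Ol}. They converge to $U_0$ in $L^1_{\rm loc}$, and they tend to $U(0)$ at infinity uniformly in $n$. Let $w^n$ be the corresponding global solutions. By the maximum principle they are uniformly bounded for bounded $x$.

The functions $Y_0^n$ converge locally uniformly to $Y_0$, and they are uniformly Lipschitz for large $\psi$. Therefore
\[
\omega(r):=\sup_n\,\sup_{a\ge0}\big(Y_0^n(a+3r)-Y_0^n(a)\big)
\]
tends to $0$ with $r$. It is also nondecreasing and subadditive, hence continuous. Define $r(x)$ by $x=A_*r\omega(r)$. As $x\to0$ we have $r(x)\to0$ and $x/r(x)\to0$. Lemma \ref{lem:low} and \eqref{up} give $w^n\approx\rho$ on compact subintervals of $(0,\infty)$, uniformly in $n$. They also give
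\begin{equation}\label{ui}
Y^n(x,R)\le Y_0^n(2R)+203\,x/r(x)\qquad\text{for }R\ge r(x).
\end{equation}

\emph{Step 2: approximation in case (b).} Here $w_0=\tU_0^2\approx\rho$. Let $b\approx\rho$ be smooth on $(0,\infty)$, equal to $\psi+\psi^{5/4}$ on $(0,1]$, and constant on $[2,\infty)$. Choose $c_1>0$ with $w_0\ge2c_1b$.

For large $C_1$, the function $\underline w=(c_1-C_1x)b$ is a strict subsolution of \eqref{vM} on $0\le x\le L:=c_1/(2C_1)$. Indeed, near the wall $\sqrt{\underline w}\,\underline w_{\psi\psi}\gtrsim\psi^{-1/4}$ exceeds $|P|$, and elsewhere the term $C_1b$ dominates. Decrease $L$, if necessary, so that $U>0$ on $[0,L]$.

Let $w_0^n$ be $b$ times a mollification of $w_0/b$. Solve \eqref{vM} on $(0,L)\times(1/n,n)$, with initial and lateral values $w_0^n$. The comparison $w^n>\underline w$ and the maximum principle keep this problem uniformly parabolic, so it has a classical solution \cite{Li}. The barrier \eqref{barrier}, with $\bar m=1$ and $\alpha=\frac12$, gives $w^n\lesssim\rho$. Thus $w^n\approx\rho$ uniformly on $[0,L]$.

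\emph{Step 3: the limit.} In both cases, (I1) and (I4) give a subsequence converging in $C^{1,2}_{\rm loc}$ to a solution $w$ of \eqref{vM} with the same bounds. Section \ref{sec:2} used only (H). So the function $\Psi$ defined by inverting $Y$ is analytic up to the wall for $x>0$. Reversing the computation that led to \eqref{vM}, we find that $[u,v]=[\Psi_y,-\Psi_x]$ satisfies \eqref{Pr}, the no-slip condition and \eqref{att}.

The function $w^n-U^2$ is annihilated by $\p_x-\sqrt{w^n}\,\p_\psi^2$. On a bounded $x$-interval where $\sqrt{w^n}\le M$, the maximum principle gives, for every $\eps>0$,
\[
|w^n-U^2|\le\eps+C_\eps e^{Mx}\big(e^{-\psi}+e^{\psi-n}\big).
\]
Letting $n\to\infty$ yields the matching condition.

\emph{Step 4: the inflow.} Lemma \ref{lem:ent} passes to the limit in $n$, by \eqref{cov} in case (a) and by bounded convergence in case (b). It gives
\begin{equation}\label{entlim}
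\int\frac{\eta^2}{\tu(x)}\le\int\frac{\eta^2}{\tU_0}+C_\eta x.
\end{equation}
The same lemma bounds the last term of \eqref{PME} in $L^1_{\rm loc}(0,\infty)$, uniformly in $n$ and in small $x$. Testing \eqref{PME} then shows that $\tu(x,\cdot)\to\tU_0$ weakly-$*$ as $x\to0$. By convexity of $s\mapsto1/s$,
\[
\liminf_{x\to0}Y(x,R)\ge Y_0(R).
\]
On the other hand, $\limsup_{x\to0}Y(x,\eps)\to0$ as $\eps\to0$. This follows from \eqref{ui} in case (a), and from $w\gtrsim\rho$ in case (b). Apply \eqref{entlim} with $\eta=1$ on $[\eps,R]$ and $\eta$ supported in $[\eps/2,R+\eps]$, and let $\eps\to0$. We get $\limsup_{x\to0}Y(x,R)\le Y_0(R)$.

Hence $Y(x,\cdot)\to Y_0$ and $\Psi(x,\cdot)\to\Psi_0$, so $u(x,\cdot)\to U_0$ weakly-$*$. Moreover,
\[
\int_0^{Y(x,R)}u^2\ud y=\int_0^R\tu\ud\psi\ \longrightarrow\ \int_0^R\tU_0\ud\psi=\int_0^{Y_0(R)}U_0^2\ud y.
\]
Weak convergence together with convergence of the local $L^2$ norms gives \eqref{inflow}.
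\end{proof}

\section{Uniform Estimates Downstream}

\subsection{Convergence to Blasius in Analytic Norms}

The Blasius solution $w_B$ of \eqref{vM} has inflow $1$. It satisfies $w_B\approx\rho(\psi/\sqrt x)$ and $|w_B-1|\lesssim e^{-c\psi^2/x}$. For each $\mu>0$, the function $\mu^2w_B(\mu x,\psi)$ is also a solution.

We use the two-constants theorem in the following form. Suppose that a holomorphic function is bounded by $1$ on a polydisc with real center, and by $\eps\le1$ at its real points. Then it is bounded by $\eps^\vartheta$ on the concentric polydisc of half the radius, where $\vartheta>0$ depends only on the dimension.

\begin{proof}[Proof of Theorem \ref{thm:Bl}]
Constants may depend on $U_0,N,\delta,B$, but not on the point $(x_0,y_0)$, $x_0\ge\delta$, at which we estimate.

\emph{Step 1: rescaling.} By Lemma \ref{lem:L1}(a), $w\le M^2w_B(Mx,\psi)$, where $M=\|U_0\|_\infty$. Since $w(\delta/4,\cdot)\gtrsim\rho$, the same lemma gives
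\[
w(x,\psi)\ge\mu^2w_B\big(1+\mu(x-\delta/4),\psi\big)\qquad\text{for }x\ge\delta/4,
\]
if $\mu$ is small. Thus $w\approx\rho(\psi/\sqrt x)$ for $x\ge\delta/4$.

Apply \eqref{scale} with $\ell=\sqrt{x_0/10}$, and drop the hats. Then $w$ and $w_B$ satisfy (H), with $P=0$ and a fixed $K$. The rescaled Blasius flow does not depend on $x_0$. The inflow is now $\tU_0(\ell\psi)$, and it is located at $x=-10$. Put
\[
\kappa=\ell\min\{N,B/\sqrt{x_0}\}\le\min\{N\ell,B\},\qquad\nu=B+1.
\]
By Cauchy's estimates, it suffices to prove, in the rescaled variables, that
\begin{equation}\label{goal}
|u-u_B|\lesssim\ell^{-2}e^{-\kappa y_0}\qquad\text{on a polydisc of fixed radius about }(0,y_0).
\end{equation}

\emph{Step 2: the $L^1$ bound.} Since $U_0-1\in L^1$, the function $\Psi_0(y)-y$ is bounded. So \eqref{moment} also holds for $\tU_0$ in the variable $\psi$. Define $E$ by \eqref{E} for the pair $w,w_B$. Lemma \ref{lem:L1}(a) gives
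\[
E(\psi_0)\lesssim\int_0^\infty e^{-\nu|\psi-\psi_0|}\rho\,|\tU_0(\ell\psi)-1|\ud\psi.
\]
We claim that
\begin{equation}\label{Ebd}
\int_0^\infty E\ud\psi_0\lesssim\ell^{-2},\qquad E(\psi_0)\lesssim\ell^{-2}e^{-\kappa\psi_0}.
\end{equation}
The first bound, and the second when $N=0$, follow from $\int\psi|\tU_0(\ell\psi)-1|\ud\psi\lesssim\ell^{-2}$. For $N>0$ we have
\[
e^{\kappa\psi_0}E(\psi_0)\lesssim\int_0^\infty e^{-|\psi-\psi_0|}\rho\,e^{(\kappa-N\ell)\psi}\ud\psi.
\]
If $N\ell\ge2B$, this is at most $\int\psi e^{-N\ell\psi/2}\ud\psi\lesssim\ell^{-2}$. If $N\ell<2B$, it is at most $2$, and $\ell\approx1$. This proves \eqref{Ebd}.

\emph{Step 3: comparison in a chart.} Proposition \ref{prop:stab}, with $\psi_0=\psi$, gives
\[
|W^{-1/2}-W_B^{-1/2}|\lesssim\rho^{-1/2}E(\psi).
\]
By Lemma \ref{lem:CK}, \eqref{charts} and \eqref{Ebd}, in every chart
\begin{equation}\label{diff}
|\tu-\tu_B|\lesssim\ell^{-2}e^{-\kappa\psi_0},\qquad|Y-Y_B|\lesssim\ell^{-2}.
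\end{equation}
After halving $r_0$, the two-constants theorem gives $|W_B-1|\lesssim e^{-c\psi^2}$ for complex $x$. So the quantity $V$ of Lemma \ref{lem:inv} is bounded for $w_B$. By \eqref{diff} it is bounded for $w$ as well. In particular $|y_0-\psi_0|\lesssim1$ in the chart containing $y_0$.

By Lemma \ref{lem:inv}, $u_B$ is holomorphic and bounded on a convex set
\[
\mathcal O=\{|x|<r_3,\ \operatorname{dist}(y,[0,\infty))<r_3\}.
\]
After decreasing $r_3$, the two-constants theorem and Cauchy's estimate give $|\p_yu_B|\lesssim e^{-c|y|^2}$ on $\mathcal O$.

\emph{Step 4: physical variables.} At $(0,\sigma_0)$, the functions $Y$ and $Y_B$ are real and at least $c\psi_0$. Their derivatives are bounded nearby. So on a small fixed polydisc about $(0,\sigma_0)$, the segment from $(x,Y)$ to $(x,Y_B)$ lies in $\mathcal O\cap\{\operatorname{Re}y\ge c\psi_0-1\}$. Since $\tu_B=u_B(x,Y_B)$, \eqref{diff} yields
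\[
|\tu-u_B(x,Y)|\le|\tu-\tu_B|+|u_B(x,Y_B)-u_B(x,Y)|\lesssim\ell^{-2}\big(e^{-\kappa\psi_0}+e^{-c\psi_0^2}\big)\lesssim\ell^{-2}e^{-\kappa y_0}.
\]
Substituting $\sigma=\Sigma(x,y)$ from Lemma \ref{lem:inv} gives \eqref{goal}.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item[(a)] In \eqref{Bl:est}, the power of $x$ cannot be improved for any $k,j$. Neither $k!$ nor $j!$ can be replaced by a smaller power of itself, in \eqref{Bl:est} or in \eqref{main:est}.
\item[(b)] Let $p'=0$ and $U=1$, and let $U_0\le1$ be as in Theorem \ref{thm:rough}. If $\int y(1-U_0)\ud y=\infty$, then $x\sup_y|u-u_B|\to\infty$ as $x\to\infty$.
\item[(c)] In Theorem \ref{thm:rough}(a), if $U_0\ge0$ vanishes on a set of positive measure, no such solution exists.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $u=u_B(x+1,y)$. By self-similarity,
\[
x^{1+k+j/2}\sup_y|\p_x^k\p_y^j(u-u_B)|\ \longrightarrow\ \sup_y|\p_x^{k+1}\p_y^ju_B(1,y)|\qquad\text{as }x\to\infty.
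\]
The limit is positive. Otherwise $\p_x^{k+1}u_B(1,\cdot)$ would be a decaying polynomial, hence zero, which contradicts $\p_yu_B(x,0)=f_B''(0)x^{-1/2}$.

This formula also shows that the wall shears of $u$ and of $u-u_B$ are not entire in $x$. Moreover, $f_B$ has a finite radius of convergence at $0$ \cite{We}. Indeed, $G(\xi)=\int_0^\xi f_B(-s)\ud s$ solves $G'''=f_B''(0)e^{G/2}$ with zero data, and so blows up at a finite $\xi$. The Taylor series of $u$ and $u_B$ at $y=0$ thus have different finite radii, and neither $u$ nor $u-u_B$ is entire in $y$. A smaller power of either factorial would force these functions to be entire in that variable.

(b) By Lemma \ref{lem:L1}, $f=\tu_B-\tu\ge0$, and $f_x=\frac12((\tu+\tu_B)f)_{\psi\psi}$. Let $\ell=\sqrt{x_0}$, and test with $\phi=\tanh(\psi/\ell)/\cosh(\psi/\ell)$. This function satisfies $\phi''\ge-5\phi/\ell^2$ and $\int\phi=\ell$. Since $\tu+\tu_B\le2$, we get
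\[
\ell\,\sup_\psi f(x_0,\psi)\ge\int\phi f(x_0)\ge e^{-5}\int\phi\,(1-\tU_0)\gtrsim\frac1\ell\int_0^\ell\psi(1-\tU_0)\ud\psi.
\]
The last integral diverges as $\ell\to\infty$, because $\Psi_0(y)\sim y$. Finally, $Y\ge Y_B$ and $u_B$ is increasing in $y$, so $(u_B-u)(x,Y)\ge f$.

(c) Delete the zero set of $U_0$. That is, with $\theta(y)=|\{U_0>0\}\cap[0,y]|$, define $U_0^*$ by $U_0^*\circ\theta=U_0$ a.e.\ on $\{U_0>0\}$. Then $U_0^*>0$ a.e. For $k=1,2$, the right-hand side of \eqref{cov} is the same for $U_0$ and $U_0^*$. A solution with inflow $U_0$ would therefore satisfy $\tu(x,\cdot)\to\tU_0^*$ in $L^1_{\rm loc}$. By Theorem \ref{thm:main}(c) and Lemma \ref{lem:L1}, it would coincide with the solution whose inflow is $U_0^*$. Then \eqref{inflow} gives $U_0=U_0^*$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} S. Angenent, Analyticity of the interface of the porous media equation after the waiting time, \emph{Proc. Amer. Math. Soc.} 102 (1988).

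\bibitem{An2} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990).

\bibitem{AP} D. G. Aronson and L. A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, \emph{J. Differential Equations} 39 (1981).

\bibitem{DM} A.-L. Dalibard and N. Masmoudi, Separation for the stationary Prandtl equation, \emph{Publ. Math. IH\'ES} 130 (2019).

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, A new approach to the regularity of solutions for parabolic equations, in \emph{Evolution Equations}, Dekker, 2003.

\bibitem{GI} Y. Guo and S. Iyer, Regularity and expansion for steady Prandtl equations, \emph{Comm. Math. Phys.} 382 (2021); arXiv:1903.08086.

\bibitem{Iy} S. Iyer, On global-in-$x$ stability of Blasius profiles, \emph{Arch. Ration. Mech. Anal.} 237 (2020).

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Sharp asymptotic stability of Blasius profile in the steady Prandtl equation, \emph{Adv. Math.} (2025).

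\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, Optimal regularity and fine asymptotics for the porous medium equation in bounded domains, arXiv:2211.06124.

\bibitem{Kr} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983).

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{Se} J. Serrin, Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory, \emph{Proc. Roy. Soc. London Ser. A} 299 (1967).

\bibitem{SWZ} W. Shen, Y. Wang and Z. Zhang, Boundary layer separation and local behavior for the steady Prandtl equation, arXiv:1904.08055.

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

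\bibitem{Wa} W. Walter, An elementary proof of the Cauchy--Kowalevsky theorem, \emph{Amer. Math. Monthly} 92 (1985).

\bibitem{WZ1} Y. Wang and Z. Zhang, Global $C^\infty$ regularity of the steady Prandtl equation, arXiv:1912.08402.

\bibitem{WZ2} Y. Wang and Z. Zhang, Asymptotic behavior of the steady Prandtl equation, arXiv:2109.02848.

\bibitem{We} H. Weyl, On the differential equations of the simplest boundary-layer problems, \emph{Ann. of Math.} 43 (1942).

\end{thebibliography}

\end{document}
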